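# Optimal Certification of Basins of Attraction from Noisy Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyapunov functions can be reconstructed from noisy samples of an unknown vector field, and they certify parts of a basin of attraction. We determine how much can be certified from a given amount of data. For every $C^s$ vector field, the number of samples needed to certify that an orbit reaches a target by time $T$ is determined, up to a factor $T$, by the $L^2$ distance to the nearest field for which this fails. For structurally stable systems the same holds for the basin itself, with a logarithm in place of $T$. We also prove that Lyapunov's direct method is not optimal. With $n$ samples in dimension $d$, its exact limit is a distance of order $(\log n/n)^{s/(2s+d)}$ from the basin boundary. When this boundary, which may be fractal, contains no equilibrium, the optimal distance is $(\log n/n)^{s/(2s+d-1)}$, and a finite-time Lyapunov function attains it.

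## 1 Introduction

The long-time behaviour of a differential equation is organised by its attractors, and in applications one needs to know which initial states lead to a desired one. The usual way to prove that a set lies in a basin of attraction is to exhibit a Lyapunov function. When the equation is known, many numerical constructions are available; see the survey [7].

Giesl, Hamzi, Rasmussen and Webster [8] treated an unknown vector field observed with noise. They bound the error in the orbital derivative of a kernel approximation on a fixed compact part of the basin. Later methods use Gaussian processes [2], generalisation bounds [3], Lipschitz bounds [19], or a Koopman form of Zubov's equation [20]. These works give guarantees for particular methods. Matching lower bounds are known for a different quantity, the probability that a learned controller violates a decrease condition over a fixed horizon [11]. To our knowledge, two basic questions have remained open. How much of a basin can $n$ noisy samples certify? Do Lyapunov functions certify all of it?

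This paper answers both questions for structurally stable systems, up to a logarithm, and answers the finite-time form of the first for all smooth systems, up to a factor $T$. The difficulty is that orbits near the boundary of a basin have long transients, over which Gronwall's inequality loses a factor exponential in time. We avoid this loss by a change of coordinates. It turns any field compatible with the data into a perturbation of the true field supported in a thin tube around one orbit.

Several ideas have earlier sources. Koltchinskii, Sakhanenko and Cai [10] found that averaging along an integral curve gains one dimension when the curve is estimated over a bounded time; see [16] for lower bounds and [5] for confidence tubes. Donoho and Liu [6] showed that two-point lower bounds are sharp for linear functionals on convex classes, and Theorem 2.1 is a nonlinear counterpart. Finite-time decrease conditions appear in [1] and, for data-driven verification, in [17]. Our change of coordinates adapts the averaging used to pass from conjugacies of maps to conjugacies of flows [18]. We also use shadowing theory [13, 14, 15] and the smoothing and exponential transformation of robust Lyapunov functions [4, 12].

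## 2 Setting of the Problem and Main Results

To avoid edge effects we work on $\mathbb T=\mathbb R^d/\mathbb Z^d$, $d\ge2$, and compute differences of points and of flows in $\mathbb R^d$. Fix an integer $s\ge 2$ and put
$$\|g\|_s=\max_{0\le j\le s}\|D^jg\|_\infty,\qquad \Sigma_L=\{g\in C^s(\mathbb T,\mathbb R^d):\|g\|_s\le L\}.$$
The flow of $g$ is $\varphi^g_t$. The unknown system is $\dot x=f(x)$ with $f\in\Sigma_L$, and $\varphi_t=\varphi^f_t$. We observe
$$y_i=f(x_i)+\xi_i,\qquad i=1,\dots,n,$$
where $n\ge3$, the $x_i$ have a common density bounded between two known positive constants, $\xi_i\sim N(0,\sigma^2I)$, and all these variables are independent. The numbers $s$, $L$ and $\sigma>0$ are known. We write $\mathbb P_g$ for the law of the data when the field is $g$.

Let $U$ be a given open target set. For $T\le\infty$, let $A_T(g)$ be the set of points whose $g$-orbit lies in $U$ at some finite time $0\le t\le T$. We assume that the true field satisfies
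$$\varphi_t(\overline U)\subset U\quad\text{for all }t\ge T_0 \tag{2.1}$$
for some $T_0>0$. Then $A=A_\infty(f)$ is open, invariant and contains $\overline U$. If $U$ is a small ball around an asymptotically stable equilibrium, as in [8], then (2.1) holds and $A$ is its basin of attraction. Other attractors are allowed as well. Put
$$\varrho(x)=\operatorname{dist}(x,\mathbb T\setminus A).$$

Fix an error probability $0<\delta\le1/n$ and set
$$m=\frac n{\log(1/\delta)},\qquad \varepsilon_0=m^{-\frac s{2s+d}},\qquad \varepsilon_1=m^{-\frac s{2s+d-1}}.$$

A *procedure* assigns a set $\hat A$ to the data in a measurable way. It is *valid on $\Sigma_L$ for the horizon $T$* if
$$\mathbb P_g\big(\hat A\subset A_T(g)\big)\ge1-\delta\quad\text{for all }g\in\Sigma_L.$$
It is *invariant* if moreover, for each $g\in\Sigma_L$, with $\mathbb P_g$-probability at least $1-\delta$ no $g$-orbit leaves $\hat A$ before meeting $U$. Any method that certifies a compact sublevel set of a function with negative orbital derivative outside $U$ is invariant, however the function is found.

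Some statements about $T=\infty$ need a hyperbolicity condition. Let $X$ be compact with $\varphi_t(X)\subset\operatorname{int}X$ for $t>0$; the choice $X=\mathbb T$ is allowed. Let $U'$ be an open set, possibly empty, that is disjoint from $A$ and satisfies (2.1). It may contain other attractors of any kind. Let $A'$ be the set of points that reach $U'$, and put
$$S=\mathbb T\setminus(A\cup A'),\qquad \Lambda=\bigcap_{t\ge0}\varphi_t(X\cap S).$$
The set $S$ is compact and invariant, and it contains $\partial A$.

**Condition (H).** There is $M$ with the following property. For every orbit $p_k=\varphi_k(p)$ with $p\in\Lambda$ and every bounded sequence $(b_k)_{k\ge0}$, the equations
$$v_{k+1}=D\varphi_1(p_k)v_k+\tau_kf(p_{k+1})+b_k$$
have a solution $v_k\in\mathbb R^d$, $\tau_k\in\mathbb R$ with $|v_k|,|\tau_k|\le M\sup_j|b_j|$.

This holds if $\Lambda$ is a hyperbolic set: cancel the flow component of $b_k$ with $\tau_k$, and sum geometric series in the stable and unstable bundles. It also holds for **every structurally stable field**, with $X=\mathbb T$ and $U'=\emptyset$. Indeed, such fields have Lipschitz shadowing [14], and Lipschitz shadowing gives uniformly bounded solutions of these equations along all orbits [13, Lemma 2].

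In the two theorems below, $m\ge m_0$. The positive constants $c,C,m_0$ depend on $f$ and on the fixed sets and parameters, but not on $x$, $T$, $n$ or $\delta$.

**Theorem 2.1.** *Let $f\in\Sigma_L$ satisfy (2.1), fix any $L'>L$, and put*
$$\Delta_T(x)=\inf\{\|g-f\|_{L^2}:\ g\in\Sigma_{L'},\ x\notin A_T(g)\}.$$

1. *If $T\le\infty$ and $m\Delta_T(x)^2\le c$, every procedure valid on $\Sigma_{L'}$ for the horizon $T$ has $\mathbb P_f(x\in\hat A)\le\delta^{1/3}$.*

2. *The sets $\hat A_T$ of Algorithm 2C are valid on $\Sigma_L$ for their horizons. With probability at least $1-\delta$, for all $x$ and all $1\le T<\infty$,*
$$m\Delta_T(x)^2\ge CT\ \Longrightarrow\ x\in\hat A_{T+T_0}.$$

3. *Under (H), on the same event, for all $x\in X$,*
$$m\Delta_\infty(x)^2\ge C\log m\ \Longrightarrow\ x\in\hat A_\infty.$$

The lower bound applies even to a procedure designed for one particular $f$, $x$ and $T$. A single procedure therefore matches all such competitors up to a factor $CT$ in the sample size, with no hyperbolicity assumption. The comparison allows a fixed delay $T_0$ and an arbitrarily small change of $L$.

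The second theorem gives explicit rates. Here validity refers to $\Sigma_L$ and $T=\infty$.

**Theorem 2.2.** *Let $\|f\|_s<L$ and assume (2.1).*

1. *Every valid procedure has $\mathbb P_f(x\in\hat A)\le\delta^{1/3}$ whenever $\varrho(x)\le c\varepsilon_1$.*

2. *Every invariant procedure has $\mathbb P_f(x\in\hat A)\le C\delta^{1/6}$ whenever $\varrho(x)\le c\varepsilon_0$.*

3. *Algorithms 2A and 2B return smooth functions $\hat V,\hat W\ge0$ with compact sublevel sets, defined on open sets $\Omega_V,\Omega_W$. For any true field in $\Sigma_L$, with probability at least $1-\delta$,*
$$\langle\nabla\hat V,f\rangle\le-1\ \text{ on }\Omega_V\setminus U,\qquad \hat W\circ\varphi_1\le\hat W-1\ \text{ on }\Omega_W\setminus U. \tag{2.2}$$
*Thus $\Omega_V$ is an invariant procedure and $\Omega_W$ is a valid one.*

4. *Under (H), on the same event:*

   (a) *$\Omega_V\supset\{x\in X:\varrho(x)\ge C\varepsilon_0\}$.*

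   (b) *If $X\cap\partial A$ contains no equilibrium, then $\Omega_W\supset\{x\in X:\varrho(x)\ge C\varepsilon_1\}$.*

   (c) *In all cases there is a constant $\gamma>0$ such that $\Omega_W\supset\{x\in Z:\varrho(x)\ge C_Zm^{-\gamma}\varepsilon_0\}$ for each compact $Z\subset X$ without equilibria.*

So $\varepsilon_0$ is the exact limit of Lyapunov's direct method. By 4(c), this method loses a power of $m$ for every structurally stable system. As an example, take $s=2$, $\delta=1/n$, and a planar basin bounded by a hyperbolic repelling cycle. Classical Lyapunov functions stop at distance $(\log n/n)^{1/3}$ from the cycle, while the optimal distance is $(\log n/n)^{2/5}$.

The geometry of the boundary enters when the loss is measured by volume. Suppose that
$$\operatorname{vol}\{x\in X\cap A:\varrho(x)\le\varepsilon\}=\varepsilon^{\alpha+o(1)}\qquad(\varepsilon\to0). \tag{2.3}$$
The number $\alpha$ is a one-sided form of the uncertainty exponent of [9]. It equals $1$ for a compact smooth hypersurface and can be smaller for a fractal boundary.

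**Corollary 2.3.** *In Theorem 2.2, assume (H) and (2.3), and let $\delta=1/n$. The smallest volume of $(X\cap A)\setminus\hat A$ attainable with probability tending to one is $n^{-\alpha s/(2s+d)+o(1)}$ among invariant procedures. If $X\cap\partial A$ contains no equilibrium, it is $n^{-\alpha s/(2s+d-1)+o(1)}$ among all valid procedures.*

These results concern the amount of data, and we make no claim about running time. We do not prove an optimal upper bound for $T=\infty$ without (H).

Section 3 contains the facts about pseudo-orbits, and §4 constructs the perturbations of $f$. The algorithms are stated in §5, and their first step is analysed in §6. The main results are proved in §7.

## 3 Robustness and shadowing for basins of attraction

**Lemma 3.1.** *For each $\beta>0$ there are $\beta'>0$ and $k_1\in\mathbb N$ such that the following hold, where $g$ is any $C^1$ field with $\|g-f\|_\infty\le\beta'$.*

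(a) *If $\varrho(z_0)\ge\beta$ and $|z_{k+1}-\varphi_1(z_k)|\le\beta'$ for $k<k_1$, then $B(z_{k_1},\beta')\subset U$.*

(b) *The map $\varphi^g_{T_0}$ sends the $\beta'$-neighbourhood of $U$ into $U$.*

(c) *If $z\in A'$ and $\operatorname{dist}(z,S)\ge\beta$, then $z\notin A_\infty(g)$.*

*Proof.* The sets $Z=\{\varrho\ge\beta\}$ and $Z'=\{z\in A':\operatorname{dist}(z,S)\ge\beta\}$ are compact. By (2.1), there is $k_1$ with $\varphi_{k_1}(Z)\subset U$ and $\varphi_{k_1}(Z')\subset U'$. Also $\varphi_{T_0}(\overline U)\subset U$ and $\varphi_{T_0}(\overline{U'})\subset U'$, and the sets $\varphi_{[0,k_1]}(Z')$ and $\varphi_{[0,T_0]}(\overline{U'})$ miss $\overline U$. Each of these statements places a compact set inside an open one, so each survives small perturbations by Gronwall's inequality. This gives (a) and (b). Iterating the statements about $U'$ gives (c). $\square$

The next lemma is a form of Lipschitz shadowing that allows weights and is uniform over nearby fields.

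**Lemma 3.2.** *Assume (H) and let $L_1>0$. There are $\kappa,C>0$ such that the following holds for all sufficiently small $\beta>0$. Let $g\in\Sigma_{L_1}$ with $\|g-f\|_\infty\le\beta$, and let $0<w_k\le w_{k+1}\le\min\{e^\kappa w_k,\beta\}$. Suppose that $z_0\in X$ and*
$$\operatorname{dist}(z_k,S)\le\beta,\qquad |z_{k+1}-\varphi^g_1(z_k)|\le w_k\qquad(k\ge0).$$
*Then there is $z\notin A_\infty(g)$ with $|z-z_0|\le Cw_0$.*

*Proof.* We will choose a large integer $N$, then a small $\eta>0$, and then $\beta$. Put $\kappa=1/(2N)$. For small $\beta$ all $z_k$ lie in $X$, since $\varphi_1(X)\subset\operatorname{int}X$.

There is $k_0$ such that, for all small $\beta$, each block $z_k,\dots,z_{k+2N+1}$ with $k\ge k_0$ is termwise within $\eta$ of a $\varphi_1$-orbit in $\Lambda$. Otherwise we could take counterexamples with $\beta\to0$ and $k\to\infty$. A subsequential limit of $(z_{k+j})_j$ would be a full $\varphi_1$-orbit in $X\cap S$, and hence in $\Lambda$, a contradiction.

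For sequences $\zeta=(v_k,\tau_k)_{k\ge k_0}$ put $\|\zeta\|=\sup_k\max\{|v_k|,|\tau_k|\}/w_k$, and similarly put $\|b\|=\sup_k|b_k|/w_k$. Define
$$F(\zeta)_k=z_{k+1}+v_{k+1}-\varphi^g_{1+\tau_k}(z_k+v_k),$$
$$(\mathcal L\zeta)_k=v_{k+1}-D\varphi^g_1(z_k)v_k-\tau_k\,g(\varphi^g_1(z_k)).$$
Then $\|F(0)\|\le1$. The flow of $g$ has bounded second derivatives for $0\le t\le2$. So for small $\beta$ and $\|\zeta\|,\|\zeta'\|\le6M$,
$$\|F(\zeta+\zeta')-F(\zeta)-\mathcal L\zeta'\|\le CM\beta\|\zeta'\|. \tag{3.1}$$

We now invert $\mathcal L$ approximately. Let $\|b\|\le1$. For $j\ge0$ let
$$I_j=\{k\ge k_0:|k-k_0-jN|\le N\},\qquad \pi_j(k)=\big(1-|k-k_0-jN|/N\big)_+ .$$
The $\pi_j$ sum to one on $k\ge k_0$, and $w_k$ varies by a factor at most $e$ on $I_j$. Apply (H) to an orbit in $\Lambda$ that approximates the block starting at $\min I_j$, with right-hand side $b_k$ on $I_j$ and zero afterwards. For any $k\in I_j$, all entries of the solution $\zeta^j=(v^j,\tau^j)$ are bounded by $3Mw_k$. Since $\|Dg-Df\|_\infty\le C\beta^{1/2}$ by interpolation,
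$$|(\mathcal L\zeta^j)_k-b_k|\le CM(\eta+\beta^{1/2})w_k\qquad(k\in I_j).$$
Put $\zeta_k=\sum_j\pi_j(k)\zeta^j_k$. Then $\|\zeta\|\le3M$ and
$$(\mathcal L\zeta)_k=\sum_j\pi_j(k)(\mathcal L\zeta^j)_k+\sum_j\big(\pi_j(k+1)-\pi_j(k)\big)v^j_{k+1}.$$
Hence $\|\mathcal L\zeta-b\|\le CM(N^{-1}+\eta+\beta^{1/2})$, with $C$ independent of $N$. Choose the parameters so that this is at most $1/4$.

Start from $\zeta=0$ and repeatedly add the approximate solution for $b=-F(\zeta)$, rescaled by homogeneity. By (3.1), each step at least halves $\|F(\zeta)\|$ if $\beta$ is small. The iterates converge to a zero of $F$ with $\|\zeta\|\le6M$.

The points $z_k+v_k$ now lie on one $g$-orbit, with time steps in $[1/2,3/2]$. Let $z=\varphi^g_{-k_0}(z_{k_0}+v_{k_0})$. As $k_0$ is fixed, $|z-z_0|\le Cw_0$. The forward $g$-orbit of $z$ stays within $C\beta$ of the $f$-invariant set $S$. This set has positive distance from $U$, so $z\notin A_\infty(g)$ for small $\beta$. $\square$

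## 4 Local scales and perturbation theorems for vector fields

This section is deterministic, and $m$ is any sufficiently large number.

### 4.1 Local scales

Put $h_0=m^{-1/(2s+d)}$, so that $\varepsilon_0=h_0^s$. For a field $g$ define
$$r_g(y)=\max\{|g(y)|,h_0\},\qquad h_g(y)=(m\,r_g(y))^{-\frac1{2s+d-1}},\qquad \varepsilon_g(y)=h_g(y)^s.$$
We omit the subscript when $g=f$. For fields of bounded $C^1$ norm,
$$c\varepsilon_1\le\varepsilon_g\le\varepsilon_0,\qquad h_g\le h_0\le r_g,\qquad \varepsilon_g^2\,h_g^{d-1}r_g=1/m. \tag{4.1}$$

These functions *vary slowly*. They change by a bounded factor when $y$ moves by $O(h_0)$, when $g$ changes uniformly by $O(h_0)$, or when $y$ follows the flow of $g$ for a bounded time. The last statement follows from $\frac d{dt}g(\varphi^g_ty)=Dg\cdot g(\varphi^g_ty)$.

We also use the following consequence of Taylor's formula and the equivalence of norms on polynomials:
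$$\|u\|_s\le C\ \text{ and }\ |u|\le C\ell^s\text{ on }B(y,\ell)\quad\Longrightarrow\quad |D^ju(y)|\le C'\ell^{s-j}\quad(j\le s). \tag{4.2}$$

**Definition 4.1.** A field $g$ is *$K$-close* to a field $g_0$ if
$$|\varphi^g_t(y)-\varphi^{g_0}_t(y)|\le K\varepsilon_{g_0}(y)\qquad(y\in\mathbb T,\ 0\le t\le1).$$

Taking $t=h_0$ and using $\varphi^g_t(y)=y+tg(y)+O(t^2)$, we see that closeness implies $\|g-g_0\|_\infty\le Ch_0$. Close fields therefore have comparable scales, and closeness is symmetric and transitive up to the value of $K$. By Gronwall's inequality, the pointwise bound $|g-g_0|\le K\varepsilon_{g_0}$ implies $CK$-closeness.

### 4.2 A change of coordinates

Closeness does not imply such a pointwise bound, because $g-f$ may oscillate along orbits. The key lemma says that it does so after a conjugacy, with an arbitrarily small increase in the $C^s$ norm.

**Lemma 4.2.** *Given $L_1,K_1,\eta>0$, there is $C$ such that the following holds for large $m$. Let $g\in\Sigma_{L_1}$ be $K_1$-close to $f$, and let $|x-x'|\le K_1\varepsilon(x)$. Then there is $G\in\Sigma_{L_1+\eta}$ with*
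$$|G-f|\le C\varepsilon,\qquad \|G-f\|_{L^2}\le C\big(\|g-f\|_{L^2}+m^{-1/2}\big),$$
$$|\varphi^G_t(x)-\varphi^g_t(x')|\le C\varepsilon_0\quad\text{for all }t\in\mathbb R.$$

*Proof.* We will choose a small $\theta>0$, depending only on $f,L_1,\eta$, and then a large $\lambda$.

*Construction.* Let $\Gamma=\varphi^g_{[0,\theta]}(x')$. Mollifying an indicator function gives $\chi:\mathbb T\to[0,1]$ that equals one on $\Gamma$, is supported within $3\lambda h(x)$ of $\Gamma$, and has $|D^j\chi|\le C(\lambda h(x))^{-j}$. For $v\in\mathbb R^d$ put
$$B=\mathrm{id}+\chi v,\qquad H_t=\varphi_{-t}\circ B\circ\varphi^g_t,\qquad \Psi=\frac1\theta\int_0^\theta H_t\,dt.$$
Each of these maps is the identity plus a periodic function.

We have $\Psi(x')=\theta^{-1}\int_0^\theta\varphi_{-t}(\varphi^g_tx'+v)\,dt$. For small $\theta$, the derivative of this expression in $v$ is within $1/2$ of the identity. Its value at $v=0$ is within $C\varepsilon(x)$ of $x$. The contraction principle gives $v$ with
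$$\Psi(x')=x,\qquad |v|\le C\varepsilon(x),$$
where $C$ does not depend on $\lambda$. Then $\|\chi v\|_s\le C\lambda^{-s}$ for large $m$, and we choose $\lambda$ so that $\|\chi v\|_s\le\theta^2$.

In the next two steps, $O(\theta)$ has constants depending only on $L,L_1,s,d$. For $|t|\le\theta$, the maps $\varphi_t$, $\varphi^g_t$ and $B$ have the form $\mathrm{id}+O(\theta)$ in $C^s$. This form is preserved by composition, averaging and inversion. So $\Psi$ is a $C^s$ diffeomorphism of $\mathbb T$, and $H_t,\Psi,\Psi^{-1}$ have the same form. Define
$$G=(D\Psi\cdot g)\circ\Psi^{-1},\qquad\text{so that}\qquad \varphi^G_t(x)=\Psi(\varphi^g_tx'). \tag{4.3}$$

*No derivative is lost.* From $g\circ\varphi^g_t=D\varphi^g_t\cdot g$ we obtain $\partial_tH_t=-f\circ H_t+DH_t\cdot g$. Integration gives
$$G\circ\Psi=\frac1\theta\int_0^\theta f\circ H_t\,dt+\frac{H_\theta-H_0}\theta. \tag{4.4}$$
Hence $G\in C^s$.

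*The norm of $G$.* The integral equations of the two flows give
$$H_\theta-H_0=\int_0^\theta\big(g\circ\varphi^g_t-f\circ\varphi_{-t}\circ B\circ\varphi^g_\theta\big)\,dt+(\chi\circ\varphi^g_\theta-\chi)v.$$
Substituting in (4.4) and composing with $\Psi^{-1}$, we find
$$G=\frac1\theta\int_0^\theta\big(g\circ P_{1,t}+f\circ P_{2,t}-f\circ P_{3,t}\big)\,dt+O(\theta)\quad\text{in }C^s,$$
where each $P_{i,t}$ is $\mathrm{id}+O(\theta)$ in $C^s$. For such a map $P$, the chain rule gives $D^j(u\circ P)=(D^ju)\circ P+O(\theta\|u\|_s)$ for $j\le s$. If $\omega$ is a common modulus of continuity of $f,\dots,D^sf$, it follows that
$$\|G\|_s\le L_1+\omega(O(\theta))+O(\theta).$$
Fix $\theta$ so that this is at most $L_1+\eta$. From now on constants may depend on $\theta$ and $\lambda$.

*The size of $G-f$.* Let $E(y)=\sup_{0\le t\le\theta}|H_t(y)-y|$. Then $|\Psi(y)-y|\le E(y)$, and (4.4) gives
$$|(G-f)(\Psi y)|\le CE(y). \tag{4.5}$$
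Let $Y$ be the set of $y$ for which $\varphi^g_{[0,\theta]}(y)$ meets $\operatorname{supp}\chi$. Since $y=\varphi_{-t}(\varphi_ty)$,
$$E(y)\le C\sup_{0\le t\le\theta}|\varphi^g_ty-\varphi_ty|+C\varepsilon(x)\mathbf 1_Y(y). \tag{4.6}$$
The set $Y$ lies within $Ch(x)$ of $\varphi^g_{[-\theta,\theta]}(x')$, a curve of length at most $Cr(x)$. Thus $\operatorname{vol}Y\le Cr(x)h(x)^{d-1}$, and $\varepsilon(y)$ is comparable to $\varepsilon(x)$ on $Y$.

By closeness, $E\le C\varepsilon$. With (4.3), (4.5) and slow variation, this proves both pointwise claims.

By Gronwall's inequality, the first term in (4.6) is at most $C\int_0^\theta|g-f|(\varphi_ty)\,dt$, whose $L^2$ norm is at most $C\|g-f\|_{L^2}$. The second term has $L^2$ norm at most $Cm^{-1/2}$ by (4.1). As $\Psi$ has bounded Jacobian, (4.5) gives the $L^2$ claim. $\square$

### 4.3 Localisation to one orbit

**Lemma 4.3.** *Given $L_1\ge\|f\|_s$ and $K_1,\eta>0$, there is $C$ such that the following holds for large $m$. Let $G\in\Sigma_{L_1}$ with $|G-f|\le K_1\varepsilon$, let $x\in\mathbb T$, and let $1\le T<\infty$. Then there is $G'\in\Sigma_{L_1+\eta}$ whose orbit from $x$ agrees with that of $G$ on $[0,T]$, with*
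$$|G'-f|\le K_1\varepsilon,\qquad \|G'-f\|_{L^2}^2\le CT/m.$$

*Proof.* Let $\lambda\ge1$, and let $h'$ be the function $h$ computed with $m/\lambda$ in place of $m$. Then $\lambda^{1/(2s+d)}h\le h'\le\lambda h$. At its own scale, $h'$ varies slowly with constants independent of $\lambda$.

Let $\Gamma=\varphi^G_{[0,T]}(x)$. Choose a maximal family of disjoint balls $B(p,h'(p))$ with $p\in\Gamma$. By slow variation, their dilates by a fixed factor cover $\Gamma$, and the doubles of these dilates have bounded overlap. Let $\chi_p$ be a standard bump that equals one on the dilate and is supported in its double. Put $\chi=1-\prod_p(1-\chi_p)$. Then $0\le\chi\le1$, $\chi=1$ on $\Gamma$, and $|D^i\chi|\le C(h')^{-i}$ with $C$ independent of $\lambda$ and $T$.

Set $G'=f+\chi(G-f)$. It agrees with $G$ on $\Gamma$, so it has the required orbit. By (4.2), $|D^i(G-f)|\le Ch^{s-i}$. Leibniz's rule gives
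$$D^jG'=(1-\chi)D^jf+\chi D^jG+O(\lambda^{-1/(2s+d)})\qquad(j\le s).$$
So $G'\in\Sigma_{L_1+\eta}$ for a fixed large $\lambda$.

Cut $\Gamma$ into $\lceil T\rceil$ pieces of duration at most one. Near each piece, $r,h,\varepsilon$ are constant up to bounded factors, and the piece has length at most $Cr$. The bumps centred on it occupy volume at most $Crh^{d-1}$. By (4.1), they contribute at most $C/m$ to $\|G'-f\|_{L^2}^2$. $\square$

## 5 The Algorithm

Algorithm 1 produces a field $\hat f$ whose flow is accurate at the local scale $\varepsilon$. Algorithms 2A–2C turn $\hat f$ into certificates.

Split the data into two halves. For either half, let $a_i(z,\ell)$ be the local polynomial weights. That is, $\sum_ia_i(z,\ell)y_i$ is the value at $z$ of the least squares polynomial of degree $s-1$ fitted to the data in $B(z,\ell)$.

Fix $1/m$-dense grids $\mathcal G\subset\mathbb T$ and $\mathcal T\subset[0,1]$ with $O(m^d)$ and $O(m)$ points. Fix also a sequence $\mathcal F$ in $\Sigma_L$ that is dense in the uniform norm. The constants $K',K'',K$ are chosen in §6.

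**Algorithm 1.** Using the first half of the data, let $\tilde f$ be the first $g\in\mathcal F$ with
$$\Big|g(z)-\sum_ia_i(z,h_0)y_i\Big|<K'\varepsilon_0\qquad(z\in\mathcal G). \tag{5.1}$$
Write $\tilde\varphi$ for its flow. Using the second half, put
$$\Phi_t(y)=\tilde\varphi_t(y)+\int_0^tD\tilde\varphi_{t-\tau}(\tilde\varphi_\tau y)\sum_ia_i\big(\tilde\varphi_\tau y,h_{\tilde f}(y)\big)\big(y_i-\tilde f(x_i)\big)\,d\tau.$$
Let $\hat f$ be the first $g\in\mathcal F$ that satisfies (5.1) and
$$|\varphi^g_t(y)-\Phi_t(y)|<K''\varepsilon_{\tilde f}(y)\qquad(y\in\mathcal G,\ t\in\mathcal T). \tag{5.2}$$
If a step is undefined, put $\hat f=0$.

Let $U_m=\{z:\operatorname{dist}(z,\mathbb T\setminus U)>2/m\}$. Let $\psi$ be a smooth probability density supported in $B(0,1/m)$ with $\psi(0)>0$.

**Algorithm 2A (classical Lyapunov function).** Call a Lipschitz path $z:[0,\infty)\to\mathbb T$ admissible if $|\dot z-\hat f(z)|\le2K\varepsilon_0$ almost everywhere. Let $\Theta(x)\in[0,\infty]$ be the supremum of $\inf\{t:z(t)\in U_m\}$ over admissible paths from $x$. Put $u=\psi*e^{-\Theta}$, and return $\Omega_V=\{u>0\}$ and $\hat V=-\log u$.

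**Algorithm 2B (finite-time Lyapunov function).** Proceed as in Algorithm 2A, but in discrete time. A sequence is admissible if
$$|z_{k+1}-\varphi^{\hat f}_1(z_k)|\le2K\varepsilon_{\hat f}(z_k)\qquad(k\ge0).$$
Call the results $\Omega_W$ and $\hat W$.

**Algorithm 2C (all compatible fields).** For $T\le\infty$, return
$$\hat A_T=\bigcap\{A_T(g):\ g\in\Sigma_L\text{ is }K\text{-close to }\hat f\}.$$

## 6 Error estimate for $\hat f$ and its flow

**Proposition 6.1.** *There are $K',K'',K,m_0$, independent of $f\in\Sigma_L$, such that for $m\ge m_0$, with probability at least $1-\delta$,*
$$\|\hat f-f\|_\infty\le K\varepsilon_0\quad\text{and}\quad f\text{ is }K\text{-close to }\hat f. \tag{6.1}$$

The proof occupies this section. Since $m\le n\le1/\delta$, a union bound over polynomially many Gaussian deviations in $m$ costs only a constant multiple of $\sqrt{\log(1/\delta)}$ standard deviations.

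### 6.1 The weights

Partition $\mathbb T$ into cubes of side $\ell_0=1/\lceil m^{1/(d+1)}\rceil$. Here $n\ell_0^d\ge cm^{1/(d+1)}\log(1/\delta)$. By Chernoff's bound, with probability at least $1-\delta/3$ each cube contains between $cn\ell_0^d$ and $Cn\ell_0^d$ sites from each half. We condition on such a design.

All bandwidths $\ell$ in Algorithm 1 are at least $cm^{-1/(2s+d-1)}$, so $\ell_0/\ell\to0$ uniformly. For a polynomial $q$ of degree less than $s$ with unit coefficient vector, a Riemann sum gives
$$\frac1{n\ell^d}\sum_{x_i\in B(z,\ell)}q\Big(\frac{x_i-z}\ell\Big)^2\ge c\Big(\int_{B(0,1)}q^2-C\frac{\ell_0}\ell\Big)\ge c'.$$
Thus the normalised least squares matrices have bounded inverses. It follows that
$$|a_i(z,\ell)|\le\frac C{n\ell^d}\mathbf 1_{B(z,\ell)}(x_i),\qquad \sum_i|a_i(z,\ell)|\le C. \tag{6.2}$$
The weights reproduce polynomials of degree less than $s$, so
$$\Big|\sum_ia_i(z,\ell)u(x_i)-u(z)\Big|\le C\|u\|_s\ell^s. \tag{6.3}$$

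### 6.2 Error of the first estimate

The sum in (5.1) has bias at most $C\varepsilon_0$ and variance at most $C/(nh_0^d)=C\varepsilon_0^2/\log(1/\delta)$. For large $K'$, the field $f$ therefore satisfies (5.1), except with probability $\delta/3$. There are finitely many inequalities and they are strict, so $\tilde f$ exists. For $u=f-\tilde f$, density of the grid and (4.2) give
$$\|u\|_\infty\le Ch_0^s,\qquad \|Du\|_\infty\le Ch_0^{s-1}. \tag{6.4}$$

Condition also on the first half of the data. Fix $y$ and $t$, and abbreviate
$$z(\tau)=\tilde\varphi_\tau(y),\quad J(\tau)=D\tilde\varphi_{t-\tau}(z(\tau)),\quad h=h_{\tilde f}(y),\quad r=r_{\tilde f}(y).$$

### 6.3 Linearisation error

The difference $e(\tau)=\varphi_\tau(y)-z(\tau)$ is $O(h_0^s)$. By (6.4),
$$\dot e=D\tilde f(z)e+u(z)+O(h_0^{2s-1}).$$
Since $(s-1)(2s+d)\ge2s-1$, we have $h_0^{2s-1}\le\varepsilon_1\le Ch^s$. Variation of constants and (6.3) now give
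$$\Phi_t(y)-\varphi_t(y)=\sum_iQ_i\xi_i+O(h^s),\qquad Q_i=\int_0^tJ(\tau)a_i(z(\tau),h)\,d\tau. \tag{6.5}$$

### 6.4 Sample error

During $[0,1]$, the curve $z$ spends time at most $Ch/r$ in any ball of radius $h$. This is trivial if $|\tilde f(y)|\le h_0$, because then $h=r$. Otherwise $|\dot z|\ge e^{-L}r$ and $|\ddot z|\le L|\dot z|$. So $[0,1]$ splits into boundedly many intervals, on each of which $z$ advances in a fixed direction with speed at least $e^{-L}r/2$. This proves the claim.

By (6.2), $\max_i|Q_i|\le C/(nh^{d-1}r)$ and $\sum_i|Q_i|\le C$. Hence, by (4.1),
$$\sum_i|Q_i|^2\le\frac C{nh^{d-1}r}=\frac{Ch^{2s}}{\log(1/\delta)}.$$
For large $K''$, (6.5) and a union bound show that $f$ satisfies (5.2), except with probability $\delta/3$.

On the remaining event $\hat f$ exists, again by density of $\mathcal F$. Both $f$ and $\hat f$ satisfy (5.1) and (5.2). The flows are Lipschitz in $(t,y)$, the grids are $1/m$-dense, and the scales of $f,\tilde f,\hat f$ are comparable and at least $c\varepsilon_1\ge c/m$. This gives (6.1). $\square$

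## 7 Proof of Theorems 2.1 and 2.2

### 7.1 Lower bounds

We begin with the usual two-point inequality.

**Lemma 7.1.** *Given $L_1$, there is $c_0>0$ such that the following holds. If $g\in\Sigma_{L_1}$, $\|g-f\|^2_{L^2}\le c_0/m$ and $\mathbb P_g(E)\le\delta$, then $\mathbb P_f(E)\le\delta^{1/3}$.*

*Proof.* Let $\mu$ be the design density. As $|f-g|$ and $\mu$ are bounded,
$$\mathbb E_g\Big(\frac{d\mathbb P_f}{d\mathbb P_g}\Big)^2=\Big(\int e^{|f-g|^2/\sigma^2}\mu\Big)^n\le e^{Cn\|f-g\|^2_{L^2}}\le\delta^{-1/3}$$
for small $c_0$. Apply the Cauchy–Schwarz inequality. $\square$

*Proof of Theorem 2.1(1).* Take $c=c_0/2$. There is $g\in\Sigma_{L'}$ with $x\notin A_T(g)$ and $\|g-f\|^2_{L^2}\le c_0/m$. Apply Lemma 7.1 to $E=\{x\in\hat A\}$. $\square$

*Proof of Theorem 2.2(1).* Choose $x'\notin A$ with $|x-x'|=\varrho(x)$. Apply Lemma 4.2 with $g=f$, $K_1=1$, $L_1=\|f\|_s$ and $\eta=L-L_1$, and with $\lambda m$ in place of $m$. For any fixed $\lambda\ge1$, its hypothesis holds when $\varrho(x)\le c\varepsilon_1$ with $c$ small.

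We obtain $G\in\Sigma_L$ with $\|G-f\|_{L^2}^2\le C/(\lambda m)$, and we choose $\lambda\ge C/c_0$. The $G$-orbit of $x$ stays within $C\varepsilon_0$ of the invariant set $\mathbb T\setminus A$, so it misses $U$. Lemma 7.1 applies. $\square$

*Proof of Theorem 2.2(2).* We connect $x$ to the complement of $A$ by short orbit arcs, each of a different field that the data cannot distinguish from $f$.

Take $x'\notin A$ with $|x-x'|\le c\varepsilon_0$. Let $N=\lceil(L+1)/h_0\rceil$ and
$$z_k=\varphi_{k/N}\Big(x+\frac kN(x'-x)\Big),\qquad 0\le k\le N.$$
Then $z_0=x$, $z_N\notin A$, and $|z_{k+1}-\varphi_{1/N}(z_k)|\le e^Lc\varepsilon_0/N$.

For constant vectors $v$, the map $v\mapsto N\big(\varphi^{f+v}_{1/N}(z_k)-\varphi_{1/N}(z_k)\big)$ vanishes at zero, and its derivative is within $e^{L/N}-1\le1/2$ of the identity. So there is $v_k$ with
$$|v_k|\le2e^Lc\varepsilon_0,\qquad \varphi^{f+v_k}_{1/N}(z_k)=z_{k+1}.$$
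This arc stays within $h_0$ of $z_k$. It is therefore within $Ch_0$ of $\mathbb T\setminus A$ and misses $U$.

Let $\chi_0$ be a fixed bump equal to one on the closed unit ball, and put
$$g_k=f+v_k\,\chi_0\big((\,\cdot-z_k)/h_0\big).$$
The arc is also a $g_k$-orbit. Moreover $\|g_k-f\|_s\le Cc$ and $\|g_k-f\|_{L^2}^2\le Cc^2h_0^{2s+d}=Cc^2/m$. For small $c$, we have $g_k\in\Sigma_L$ and Lemma 7.1 applies.

Let $E_k=\{z_k\in\hat A,\ z_{k+1}\notin\hat A\}$. Invariance gives $\mathbb P_{g_k}(E_k)\le\delta$, and validity gives $\mathbb P_f(z_N\in\hat A)\le\delta$. Since $N\le Cm^{1/6}\le C\delta^{-1/6}$,
$$\mathbb P_f(x\in\hat A)\le\delta+\sum_{k<N}\mathbb P_f(E_k)\le\delta+N\delta^{1/3}\le C\delta^{1/6}.\qquad\square$$

### 7.2 The sets $\hat A_T$

For the rest of the paper we work on the event (6.1).

*Proof of Theorem 2.1(2).* The true field occurs in the intersection defining $\hat A_T$. This proves validity.

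Suppose that $x\notin\hat A_{T+T_0}$. Then some $g\in\Sigma_L$ is $C$-close to $f$ and has $x\notin A_{T+T_0}(g)$. Put $\eta=(L'-L)/3$. Apply Lemma 4.2 with $x'=x$, and then Lemma 4.3. This gives
$$G'\in\Sigma_{L+2\eta},\qquad |G'-f|\le C\varepsilon,\qquad \|G'-f\|^2_{L^2}\le CT/m, \tag{7.1}$$
with $|\varphi^{G'}_t(x)-\varphi^g_t(x)|\le C\varepsilon_0$ on $[0,T]$.

If $\varphi^{G'}_t(x)\in U$ for some $t\le T$, then Lemma 3.1(b) gives $\varphi^g_{t+T_0}(x)\in U$, a contradiction. Hence $x\notin A_T(G')$, and $m\Delta_T(x)^2\le CT$. Enlarging $C$ proves the claim. $\square$

*Proof of Theorem 2.1(3).* Let $x\in X\setminus\hat A_\infty$. Fix $\beta$ as in Lemma 3.2 with $L_1=L'$, and take $k_1$ from Lemma 3.1. Put $N=\lceil\kappa^{-1}\log m\rceil+1$ and $T=N+k_1$. The preceding proof gives $G'$ that satisfies (7.1) and $x\notin A_T(G')$. If $x\notin A_\infty(G')$, we are done.

Otherwise the points $\varphi^{G'}_k(x)$ with $k\le N$ are all within $\beta$ of $S$. Indeed, a point further away lies in $A$ or in $A'$. The first case is excluded by Lemma 3.1(a), and the second by Lemma 3.1(c).

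Let $z_k=\varphi^{G'}_k(x)$ for $k<N$. Let $z_N$ be a point of $S$ nearest to $\varphi^{G'}_N(x)$, and continue with $z_{k+1}=\varphi_1(z_k)$. For the field $G'$, the errors of this sequence vanish for $k<N-1$ and are at most $\beta$ afterwards. Apply Lemma 3.2 with
$$w_k=\beta\min\{1,e^{-\kappa(N-1-k)}\}.$$
It gives $x'\notin A_\infty(G')$ with $|x'-x|\le C/m\le\varepsilon(x)$.

By (7.1), $G'$ is $C$-close to $f$. A second use of Lemma 4.2, now with $g=G'$, gives $G''\in\Sigma_{L'}$ with
$$\|G''-f\|^2_{L^2}\le C(\log m)/m.$$
The $G''$-orbit of $x$ stays within $C\varepsilon_0$ of the $G'$-orbit of $x'$ for all time. By Lemma 3.1(b), it never meets $U$. Thus $m\Delta_\infty(x)^2\le C\log m$. $\square$

### 7.3 The Lyapunov functions

*Proof of Theorem 2.2(3).* In both algorithms the admissible paths form a compact set under locally uniform convergence. In continuous time this follows from the Arzelà–Ascoli theorem and the convexity of balls. The entrance time into the open set $U_m$ is upper semicontinuous in the path. So $\Theta$ is upper semicontinuous, and the supremum defining it is attained.

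Let $x\notin U$ and $|y|\le1/m$. In Algorithm 2A the path $t\mapsto\varphi_t(x)+y$ is admissible, since its error is at most $K\varepsilon_0+L/m$. It avoids $U_m$ for $0\le t\le1/(Lm)$. Concatenation of paths gives, for these $t$,
$$\Theta(x+y)\ge t+\Theta(\varphi_t(x)+y).$$
Exponentiate and integrate in $y$ to obtain $u(\varphi_tx)\ge e^tu(x)$. Differentiation at $t=0$ gives the first inequality in (2.2).

In Algorithm 2B the step from $x+y\notin U_m$ to $\varphi_1(x)+y$ is admissible, since its error is at most $K\varepsilon_{\hat f}(x+y)+C/m$. The same argument gives $u(\varphi_1x)\ge e\,u(x)$, which is the second inequality.

In both cases $u$ is smooth and $0\le u\le1$, so the sublevel sets of $-\log u$ are compact. The growth of $u$ forces each orbit that starts in $\{u>0\}$ to meet $U$. In continuous time the orbit stays in $\{u>0\}$ until it does so. $\square$

*Proof of Theorem 2.2(4).* Let $x\in X\cap A$ lie outside $\Omega_V$ or $\Omega_W$. We bound $\varrho(x)$. Since $e^{-\Theta}$ is lower semicontinuous and $u(x)=0$, we have $\Theta(x)=\infty$. So some admissible path from $x$ never enters $U_m$. At integer times it satisfies
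$$|z_{k+1}-\varphi_1(z_k)|\le\begin{cases}C\varepsilon_0&\text{in Algorithm 2A},\\ C\varepsilon(z_k)&\text{in Algorithm 2B}.\end{cases} \tag{7.2}$$

Fix a small $\beta$ as in Lemma 3.2. By Lemma 3.1(a), each $z_k$ that lies in $A$ is within $\beta$ of $\partial A$. Suppose that there is a first point $z_{k+1}\notin A$. Since $\varphi_1(z_k)\in A$, the segment between these two points meets $\partial A$. Move $z_{k+1}$ to such an intersection point and continue along its exact orbit.

In either case we have a sequence from $x$ that satisfies (7.2) and stays within $\beta$ of $\partial A\subset S$. Lemma 3.2 with $g=f$ gives $\varrho(x)\le Cw_0$ for any permitted weights that dominate the errors in (7.2).

For (a), take $w_k=C\varepsilon_0$.

For (b), choose $\beta$ so small that $|f|$ is bounded below on $\{z\in X:\operatorname{dist}(z,\partial A)\le\beta\}$. The sequence stays in this set, so we can take $w_k=C\varepsilon_1$.

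For (c), slow variation gives $\varepsilon(z_{k+1})\le C_1\varepsilon(z_k)$, where we may assume $C_1\ge e^\kappa$. With $\nu=\kappa/\log C_1\in(0,1]$,
$$\varepsilon(z_k)\le\min\{\varepsilon_0,C_1^k\varepsilon(x)\}\le\min\{\varepsilon_0,\ e^{\kappa k}\varepsilon_0^{1-\nu}\varepsilon(x)^\nu\}.$$
Take a constant multiple of the right-hand side as $w_k$. On $Z$ we have $\varepsilon(x)\le C_Z\varepsilon_1$. Hence $\varrho(x)\le C_Zm^{-\gamma}\varepsilon_0$ with
$$\gamma=\frac{\nu s}{(2s+d)(2s+d-1)}.\qquad\square$$

*Proof of Corollary 2.3.* The upper bounds follow from Theorem 2.2(4) and (2.3). For the lower bounds, let $Y=\{x\in X\cap A:\varrho(x)\le c\varepsilon_j\}$, with $j=0$ for invariant procedures and $j=1$ for valid ones. Parts 1 and 2 of Theorem 2.2 and Fubini's theorem give
$$\mathbb E_f\operatorname{vol}(\hat A\cap Y)\le C\delta^{1/6}\operatorname{vol}Y.$$
By Markov's inequality, the procedure misses at least half of $Y$ with probability tending to one. Now apply (2.3). $\square$

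## References

[1] D. Aeyels and J. Peuteman, A new asymptotic stability criterion for nonlinear time-variant differential equations, *IEEE Trans. Automat. Control* 43 (1998).

[2] F. Berkenkamp, R. Moriconi, A. Schoellig and A. Krause, Safe learning of regions of attraction for uncertain, nonlinear systems with Gaussian processes, *IEEE Conference on Decision and Control* (2016).

[3] N. Boffi, S. Tu, N. Matni, J.-J. Slotine and V. Sindhwani, Learning stability certificates from data, *Conference on Robot Learning* (2020).

[4] F. Camilli, L. Grüne and F. Wirth, A generalization of Zubov's method to perturbed systems, *SIAM J. Control Optim.* 40 (2001).

[5] X. Chang, Q. Hu and C. Mostajeran, Sampling design and confidence tubes for integral curves on Riemannian manifolds, arXiv:2611.00771.

[6] D. Donoho and R. Liu, Geometrizing rates of convergence II, *Ann. Statist.* 19 (1991).

[7] P. Giesl and S. Hafstein, Review on computational methods for Lyapunov functions, *Discrete Contin. Dyn. Syst. Ser. B* 20 (2015).

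[8] P. Giesl, B. Hamzi, M. Rasmussen and K. N. Webster, Approximation of Lyapunov functions from noisy data, arXiv:1601.01568.

[9] C. Grebogi, S. McDonald, E. Ott and J. Yorke, Final state sensitivity: an obstruction to predictability, *Phys. Lett. A* 99 (1983).

[10] V. Koltchinskii, L. Sakhanenko and S. Cai, Integral curves of noisy vector fields and statistical problems in diffusion tensor imaging: nonparametric kernel estimation and hypotheses testing, *Ann. Statist.* 35 (2007).

[11] A. Koochakzadeh and J. G. Makin, Sharp sample complexity for Lyapunov-based control of unknown systems, arXiv:2612.00518.

[12] Y. Lin, E. Sontag and Y. Wang, A smooth converse Lyapunov theorem for robust stability, *SIAM J. Control Optim.* 34 (1996).

[13] K. Palmer, S. Pilyugin and S. Tikhomirov, Lipschitz shadowing and structural stability of flows, *J. Differential Equations* 252 (2012). Lemma numbering follows arXiv:1103.3210.

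[14] S. Pilyugin, Shadowing in structurally stable flows, *J. Differential Equations* 140 (1997).

[15] S. Pilyugin, *Shadowing in Dynamical Systems*, Lecture Notes in Math. 1706, Springer, 1999.

[16] L. Sakhanenko, Lower bounds for accuracy of estimation in diffusion tensor imaging, *Teor. Veroyatn. Primen.* 54 (2009).

[17] R. Siegelmann, F. Paganini and E. Mallada, Stability analysis and data-driven verification via recurrent Lyapunov functions, arXiv:2608.26447.

[18] S. Sternberg, Local contractions and a theorem of Poincaré, *Amer. J. Math.* 79 (1957).

[19] M. Tacchi, Y. Lian and C. Jones, Robustly learning regions of attraction from fixed data, arXiv:2305.12813.

[20] W. Tang, Data-driven domain of attraction estimation via convergent Koopman–Zubov approximation, arXiv:2608.01018.
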